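\documentclass[12pt]{article}
\usepackage{amsmath}
\def\ben{\begin{equation}}
\def\een{\end{equation}}
\def\xp{X^{+}}
\def\xm{X^{-}}
\def\pp{\partial_+}
\def\half{\tfrac{1}{2}}
\def\Mc{M_{cr}}

\begin{document}

\begin{center}
{\large\bf SHARP THRESHOLDS FOR BOUNDARY DYNAMICS\\ IN DILATON GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5cm
\begin{center}
{\bf ABSTRACT}
\end{center}
We find the threshold for runaway of the boundary in semiclassical two
dimensional dilaton gravity, for incoming pulses of arbitrary shape and any
number $N\geq 24$ of scalars, including $N=\infty$. The vacuum is assumed to be
overdamped, as it always is at weak coupling. Every pulse whose flux stays below
an explicit critical value is reflected. For each larger bound on the flux, the
square pulse is the unique pulse which reaches the threshold with the least total
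energy. We then decide, for every stable vacuum with $N>24$, whether runaway is
equivalent to the formation of a singularity. It is equivalent precisely when
$N>48$ and a certain static solution has non-negative mass. The equivalence
always holds at $N=\infty$ and always fails for $24<N\leq 48$.
\newpage

\section{Introduction}

In \cite{DM2} Das and Mukherji asked how much matter the boundary of two
dimensional dilaton gravity can reflect. This boundary is a line of constant
dilaton which cuts off the strongly coupled region and acts as a mirror for $N$
massless scalars. Its world line obeys a nonlinear differential equation, driven
by the incoming flux and containing one parameter $\beta$ \cite{CV,DM1,ST}.

For $N=24$ the equation is of first order. It was solved for a shock wave in
\cite{DM1} and for a square pulse in \cite{DM2}, with the result that the
boundary runs away only if both the flux and the total energy exceed critical
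values. Other shapes and other values of $N$ were left open. It was also
suggested in \cite{DM2} that for $N\neq24$, as for $N=24$, runaway should set in
at the same threshold as the formation of a singularity.

The semiclassical approximation is controlled at large $N$, where the equation is
of second order and no general solution is known. Strominger and Thorlacius
\cite{ST} rewrote it as the motion of a damped particle. They found when the
vacuum is linearly stable, noted a second static solution for $N>48$, and gave a
sufficient condition for reflection to fail. Their numerical phase portraits at
large $N$ show a saddle whose incoming orbits separate reflection from runaway.
Fitkevich, Levkov and Zenkevich reduced the classical equation to a Schr\"odinger
equation \cite{FLZ1}. At one loop they treated weak and very strong pulses
analytically, and the rest numerically or in a solvable first order deformation
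\cite{FLZ2}. Thresholds in a related model were studied numerically in
\cite{PBP}. Results for general profiles exist for a different question, namely
when the line of critical coupling turns spacelike \cite{RST,FNS}. We know of no
sharp threshold for the second order boundary equation.

In this letter we obtain such thresholds by comparing orbits, without solving the
equation. We first construct the orbit which separates reflection from runaway.
We then show that the critical flux for pulses of arbitrary shape is
$(\beta^2-2)/4+24/N$, in the units defined below. Above this value the critical
energy of the square pulse is a sharp lower bound for all pulses with the same
peak flux. Both statements hold for $\beta\geq\beta_1(N)$, where $\beta_1(24)=0$
and $\beta_1<2.36$ for all $N$, and we show that some such restriction is
necessary. Finally we determine exactly when runaway and singularity formation
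coincide. For $\beta\geq3$ the expectation of \cite{DM2} is correct for
$N\geq49$ and incorrect for $25\leq N\leq48$.

\section{The Boundary Equation}

We use the conventions of \cite{DM2} and put $\kappa=N/24$ and $k=1-24/N$. Thus
$0\leq k\leq1$, and $k=1$ is the large $N$ limit. In Kruskal coordinates
space-time lies to the right of the boundary $\xm=f_B(\xp)$. With
$h_B^2=\pp f_B$, the boundary equation is \cite{DM2,ST}
\ben
h_B^2+\beta\,\pp h_B+k\,\pp^2\log h_B+\frac{T_{++}}{\kappa}
-\frac{1}{2(\xp)^2}=0 .
\label{bdy}
\een
The bulk field $\Omega$ has a constant value $\Omega_B$ on the boundary and obeys
\ben
\pp\Omega=-\xm-P(\xp)-\frac{1}{2\xp},\qquad
P(\xp)=\frac1\kappa\int_0^{\xp}T_{++}\,dx .
\label{bulk}
\een
Dropping an additive constant, it is related to the dilaton by
\ben
\Omega=g(e^{-2\phi}/\kappa),\qquad g(r)=r-\half\log r .
\label{gdef}
\een
The singularity lies at the minimum $\Omega_{cr}=g(\half)$ \cite{RST,DM1}. We
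call a solution {\em singular} if $\Omega$ falls below $\Omega_{cr}$ somewhere to
the right of the boundary. Equations (\ref{bdy})--(\ref{gdef}) define the model
for our purposes.

Introduce the asymptotic time $t=\log\xp$, and
\ben
q=\xp h_B,\qquad J=\frac{(\xp)^2\,T_{++}}{\kappa},\qquad M=\int J\,dt .
\een
Here $J$ is the incoming flux and $M$ is the total energy, both in units of
$\kappa$. A {\em pulse} is any piecewise continuous $J\geq0$ of compact support.
Define
\ben
c=k-\half=\frac{N-48}{2N},\quad \Delta=\beta^2-4c,\quad
q_\pm=\frac{\beta\pm\sqrt\Delta}{2},\quad j_0=\frac\Delta4 ,
\een
\ben
F(q)=q^2-\beta q+c=(q-q_+)(q-q_-)=(q-\beta/2)^2-j_0 .
\een
With $\omega=\log q$, equation (\ref{bdy}) reads
\ben
k\ddot\omega+(\beta q-k)\dot\omega+F(q)=-J .
\label{osc}
\een

Before the pulse arrives the system is in the vacuum, where $q=q_+$,
$f_B=-q_+^2/\xp$ and $\Omega=g(-\xp\xm)$. Hence $\Omega_B=g(q_+^2)$. Small
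perturbations behave as $e^{\nu t}$, with
$k\nu^2+(\beta q_+-k)\nu+q_+\sqrt\Delta=0$. We always assume that the vacuum
exists and is stable:
\ben
\beta>0,\qquad \Delta>0,\qquad \beta q_+-k=q_+^2-\half>0 .
\label{stable}
\een
The discriminant of the equation for $\nu$ is $(\beta q_++k)^2-8kq_+^2$. We call
the vacuum {\em overdamped} when this is non-negative, that is when
\ben
\beta+\frac{k}{q_+}\geq2\sqrt{2k} .
\label{over}
\een
Using $\beta=q_++c/q_+$ and (\ref{stable}), this becomes
$q_+\geq\sqrt{2k}+1/\sqrt2$, or
\ben
\beta\geq\beta_1=\sqrt{2k}\;\frac{2+3\sqrt k}{1+2\sqrt k} .
\label{beta1}
\een
One has $\frac53\sqrt{2k}\leq\beta_1\leq\frac53\sqrt2$. Weak coupling on the
boundary means large $q_+$, so a weakly coupled vacuum is overdamped.

\subsection{Runaway}

In the rest of this section $N>24$, and we do not assume (\ref{over}). In terms
of $m=-k\dot\omega$ and $z=\beta q-c-m$, equation (\ref{osc}) gives
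\ben
k\dot q=-qm,\qquad
\dot m=\Big(1-\frac{\beta q}{k}\Big)m+F+J,\qquad
\dot z=z-q^2-J .
\label{sys}
\een
We shall also use
\ben
G=\beta(q-q_+)-k\log\frac{q}{q_+},\qquad
s=m-G=q_+^2-z+k\log\frac{q}{q_+},
\label{sdef}
\een
for which
\ben
\dot s=F+J .
\label{sdot}
\een
Solutions exist for all $t$ and have $q>0$. Indeed $e^{-t}z$ decreases, so $z$ is
bounded above on any finite interval. Then $k\dot\omega=z+c-\beta q$ bounds
$\omega$ above, after which the same two equations bound $z$ and $\omega$ below.

Integrating the equation for $z$ from the vacuum gives
\ben
z=-\xp\,(f_B+P) .
\label{zgeom}
\een
We say that the boundary {\em runs away} if $z$ ever becomes negative. By
(\ref{zgeom}) this means that it crosses the null line $\xm=-P(\infty)$, where
future null infinity ends. Afterwards $z\leq-Ce^t$ with $C>0$, so $h_B$ falls
exponentially in $\xp$ and the boundary becomes asymptotically null, as in
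\cite{ST}. We say that a pulse is {\em reflected} if $(q,m)\to(q_+,0)$ as
$t\to\infty$.

For $c>0$ there is a point of no return:
\ben
q<q_-\ \mbox{at some time}\quad\Longrightarrow\quad\mbox{runaway}.
\label{noreturn}
\een
To see this, note that $q_-^2<c\leq\half$. Hence for $q<q_-$ we have both $F>0$
and $\beta q-k<q_-^2-\half<0$. A solution which enters this region has $m>0$ at
some point inside it. From then on $q$ decreases and $\dot m\geq F$ is bounded
away from zero. Therefore $m\to\infty$ and $z\to-\infty$.

\subsection{The separatrix}

Put $q_*=\max(q_-,0)$, so that $q_*>0$ exactly when $N>48$. We refer to
$q_*<q\leq q_+$ as the {\em strip}. There $F\leq0$. A free orbit ($J=0$) which
starts in the strip with $m>0$ does one of three things.
\begin{enumerate}
\item[(i)] It turns, that is, it reaches $m=0$. This must happen at
$q_*<q<q_+$, where $\dot m=F<0$ and $z=\beta q-c>0$.
\item[(ii)] It runs away without turning.
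\item[(iii)] It keeps $m>0$ and $z\geq0$ forever.
\end{enumerate}
In case (iii) $q$ decreases to a limit $q_\infty\geq q_*$ and $z$ is bounded. The
equation for $z$ then gives $z(t)=\int_t^\infty e^{t-t'}q^2(t')\,dt'$. Thus
$z\to q_\infty^2$ and $m\to-F(q_\infty)$. If $q_\infty>0$ the last limit must
vanish, because $\omega$ converges. It follows that
\ben
q\to q_*,\qquad q_*^2<z<q^2 .
\label{caseiii}
\een

A shock wave of energy $M$ starts a free orbit at $(q,m)=(q_+,M)$. Cases (i) and
(ii) occur on disjoint open sets of $M>0$. The first contains all small $M$,
since the vacuum is stable, and the second contains all $M>q_+^2$. Some value
$M_S$ therefore gives case (iii). We call this orbit $S$. It is a graph over the
whole strip, which we write as $m=m_S(q)>0$ or as $z=Z(q)$. By (\ref{caseiii}),
\ben
m_S<\beta(q-q_-)\quad(c>0),\qquad m_S<\beta q-c\quad(c\leq0).
\label{msbound}
\een

Suppose that $m=\mu(q)>0$ is an orbit for some constant flux $j'$. Along any
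other solution, with any flux $J$, equations (\ref{sys}) give
\ben
\frac{d}{dt}\,(\mu-m)=-\frac{F+j'}{\mu}\,(\mu-m)+j'-J .
\label{compare}
\een
In particular the distance from $S$ obeys
\ben
D=m_S(q)-m=z-Z(q),\qquad \dot D=\frac{|F|}{m_S}\,D-J .
\label{ddot}
\een
This has two consequences. First, while $D\geq0$ we have $z>0$, and the solution
cannot reach $q_*$ in finite time. For $c>0$ the latter follows from
(\ref{msbound}), and for $c\leq0$ from $q>0$.

Second, a solution with $D=-\delta<0$ at some time runs away. Indeed
$D\leq-\delta$ and $m>\delta$ for as long as it stays in the strip. If $c>0$ it
therefore crosses $q_-$, and (\ref{noreturn}) applies. If $c\leq0$ then $q\to0$,
and $z<q^2-\delta$ becomes negative. In particular $M_S$ is unique.

\section{Semiclassical Solution with an arbitrary wave}

We now consider all pulses with $J\leq j$, where $j$ is a given constant.

The case $N=24$ is elementary and shows what to expect. Here
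$\beta\dot q=-F-J$ and $z=\beta q+\half$, and $q$ may change sign but never
exceeds $q_+$. The pulse is reflected if $q$ stays above $q_-$. If $q$ drops
below $q_-$, then $q$ and $z$ reach $-\infty$ in finite time, which is the
runaway of \cite{DM2}. For $j\leq j_0$ we have $\beta\dot q\geq-(q-\beta/2)^2$,
so $q$ stays above $\beta/2$. For $j>j_0$ we have $-\beta\dot q\leq F+j$, so the
energy spent in reaching $q_-$ is
\ben
\beta\sqrt\Delta+\int|F|\,dt\;\geq\;\beta\int_{q_-}^{q_+}\frac{j\,dq}{F+j}
=\frac{2\beta j}{\sqrt{j-j_0}}\,\tan^{-1}\sqrt{\frac{j_0}{j-j_0}} .
\label{m24}
\een
Equality holds only for the square pulse, and the right hand side defines
$\Mc(j)$ for $N=24$.

The square pulse of \cite{DM2} has $j=\alpha/2$ and $M=\alpha\tanh^{-1}\epsilon$,
and (\ref{m24}) reproduces its critical width. The energy is quoted there as
$\alpha\epsilon$, which agrees with $M$ for short pulses. We claim no novelty for
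the first order argument, since the optimality of maximal forcing is familiar for
scalar equations (see e.g.\ \cite{Zhang}).

For $N>24$ the boundary has inertia. It can coast after the flux is switched off,
and it can swing past its vacuum position and return with momentum. We have to
show that a well timed pulse gains nothing from these effects.

\subsection{$j\leq j_0$}

Here we need only $\beta^2\geq4k$, which is weaker than (\ref{beta1}). Put
$u=q-\beta/2$ and $U=\beta u/2-m$. Equations (\ref{sys}) become
\ben
k\dot u=-\frac{\beta q}{2}\,u+qU,\qquad
\dot U=\Big(1-\frac{\beta q}{2k}\Big)U+\Big(\frac{\beta^2}{4k}-1\Big)qu+j_0-J .
\een
Both $u$ and $U$ are positive in the vacuum. While they are positive, each has a
logarithmic derivative which is bounded below on finite time intervals. Neither
can therefore vanish, and at all times
\ben
q>\frac\beta2,\qquad z=\frac{\beta^2}{2}-c+\frac{\beta u}{2}+U>k+\half .
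\label{safe}
\een
To the right of the boundary, (\ref{bulk}) and (\ref{zgeom}) now give
$\pp\Omega\geq(z-\half)/\xp>0$. So there is no apparent horizon, and
$\Omega\geq\Omega_B$ everywhere.

Let $V=\int_{q_+}^qF\,dq/q$. After the pulse has passed,
\ben
\frac{d}{dt}\big(\half m^2+kV\big)=\Big(1-\frac{\beta q}{k}\Big)m^2\leq-m^2 ,
\een
so the orbit stays in a compact part of $q\geq\beta/2$. We use LaSalle's
principle \cite{Khalil}: if a function is non-increasing along an orbit confined
to a compact set, the orbit approaches the largest invariant set on which the
time derivative of that function vanishes. Here this set is the vacuum, and the
pulse is reflected.

Conversely, apply a constant flux $j>j_0$ from $t=0$, starting at $q=q_+$ with
$m\geq0$. Since $\dot m=F+j>0$ wherever $m=0$, we have $m>0$ and $q<q_+$ for all
$t>0$. Equations (\ref{sdef}) and (\ref{sdot}) then give
\ben
z\leq q_+^2-(j-j_0)\,t ,
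\label{long}
\een
so a long enough square pulse runs away.

This proves our first result. {\em For $\beta^2\geq4k$, every pulse with}
\ben
J\leq j_0=\frac{\beta^2-2}{4}+\frac{24}{N}
\een
{\em is reflected, whatever its energy, and forms neither an apparent horizon nor
a singularity. No larger constant has this property.}

\subsection{$j>j_0$}

Apply the constant flux $j$ starting from $(q,m)=(q_+,m_1)$, with
$0\leq m_1<M_S$. By (\ref{long}) the orbit cannot keep $D>0$, so it meets $S$
after a finite time $\Theta(m_1)$. For $m_1\geq M_S$ we set $\Theta(m_1)=0$.
Define
\ben
\Mc(j)=j\,\Theta(0) .
\label{mcr}
\een
The square pulse of height $j$ and energy $\Mc(j)$ ends exactly on $S$. By
(\ref{ddot}) every longer one makes $D$ negative and runs away.

Now assume that the vacuum is overdamped, and take any pulse with $J\leq j$.
Suppose that its orbit reaches a point of the strip with $D\leq0$, for the first
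time at $t_2$. Let $t_1\leq t_2$ be the last time at which $q=q_+$, and let
$m_1=m(t_1)\geq0$. We bound the energy which arrives after $t_1$ and before $t_1$
separately.

\medskip\noindent{\em Energy after $t_1$.} We claim that
\ben
\int_{t_1}^{t_2}J\,dt\geq j\,\Theta(m_1).
\label{step1}
\een
If $t_1=t_2$, then $m_1\geq M_S$ and both sides vanish. Otherwise $m_1<M_S$ and
$D(t_2)=0$. Consider the reference orbit which starts at $(q_+,m_1)$, is driven by
the flux $j$ until it meets $S$ at $q=\hat q$, and then follows $S$ freely. It is
a graph $m=\mu(q)\leq m_S(q)$.

The actual orbit has $m\leq\mu(q)$ throughout $[t_1,t_2]$. Where $q\leq\hat q$
this is the statement $D\geq0$. Where $q>\hat q$, equation (\ref{compare}) with
$j'=j$ shows that $\mu-m$ increases whenever it is negative. Since it starts at
zero, it cannot become negative.

It follows that $|F|\geq|F|\,m/\mu=-k|F|\,\dot q/(q\mu)$, whatever the sign of
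$m$. Integrating (\ref{sdot}),
\ben
\int_{t_1}^{t_2}J\,dt=s(t_2)-s(t_1)+\int_{t_1}^{t_2}|F|\,dt
\geq s(t_2)-s(t_1)+\int_{q(t_2)}^{q_+}\frac{k|F|}{q\,\mu}\,dq .
\label{cost}
\een
At $t_2$ we have $m_S=m\leq\mu\leq m_S$, so the end point lies on the free part
of the reference orbit. For the reference orbit between the same end points,
(\ref{cost}) is an equality whose left hand side is $j\Theta(m_1)$. This proves
(\ref{step1}). Equality requires $m=\mu(q)$ throughout, and hence the reference
flux.

\medskip\noindent{\em Energy before $t_1$.} If $m_1=0$, then (\ref{step1})
already gives $M\geq\Mc(j)$, with equality only for the critical square pulse. If
$m_1>0$, the boundary has swung past the vacuum. Let $t_0$ be the last time before
$t_1$ at which $m=0$. Then $q$ decreases on $[t_0,t_1]$ from $q(t_0)>q_+$ to
$q_+$. We claim that
\ben
\int_{t_0}^{t_1}J\,dt+j\,\Theta(m_1)>j\,\Theta(0) .
\label{step2}
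\een

The proof uses variables in which the flow preserves an ordering, a standard
device in the theory of cooperative systems \cite{Smith}. Put $a=\sqrt{2k}$ and
$y=z-aq$. Then $m=(\beta-a)q-c-y$, and
\ben
k\dot\omega=y+c-(\beta-a)q,\qquad \dot y=Y(q,y)-J,
\label{coop}
\een
where
\ben
Y=\Big(1-\frac{2q}{a}\Big)y+\frac qa+\Big(\frac{2\beta}{a}-3\Big)q^2
=-F+\Big(\frac{2q}{a}-1\Big)m .
\label{Ydef}
\een
At fixed $y$,
\ben
\frac{\partial Y}{\partial q}=\frac2a\,\big[\,m+k+(\beta-2a)q\,\big].
\label{Yq}
\een
Overdamping gives $\beta\geq5a/3$ and $q_+>a$. In particular $Y$ is convex in
$q$. We need three properties of $Y$. In the first two, $(\bar q,\bar y)$ is any
point with $\bar q\leq q_+$ and $\bar m\geq0$.

(a) {\em $Y(q,\bar y)$ is non-decreasing in $q$ for $q\geq\bar q$.} The linear
function $k+(\beta-2a)q$ is positive at $q=0$, and it is non-negative at $q_+$
precisely because of (\ref{over}). So (\ref{Yq}) is non-negative at
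$(\bar q,\bar y)$, and convexity does the rest.

(b) {\em $Y(q_+,\bar y)\geq0$.} At this point $F=0$ and
$m=\bar m+(\beta-a)(q_+-\bar q)\geq0$, so the claim follows from the second form
of (\ref{Ydef}).

(c) {\em $Z(q)-aq$ is non-increasing on the strip.} Since $\dot q<0$ on $S$, we
must check that $Y\geq0$ there. For $q\geq a/2$ this is clear from (\ref{Ydef}).
For $q<a/2$ we insert (\ref{msbound}) and find
\begin{align*}
Y&>(q-q_-)\,\big[(2\beta/a-1)q-q_-\big]>0 &&(c>0),\\
Y&>(2\beta/a-1)q^2-2cq/a>0 &&(c\leq0).
\end{align*}

To prove (\ref{step2}), keep the given flux up to $t_1$ and replace it by $J=j$
from $t_1$ to $t_3=t_1+\Theta(m_1)$. We compare the resulting solution with a
square pulse {\em at equal energy}. That is, let $(\bar q(t),\bar y(t))$ be the
point reached from the vacuum when the flux $j$ has acted for a time
\ben
\sigma(t)=\frac1j\int_{t_0}^tJ\,dt' .
\een
As shown in section 3.1, this point always has $\bar q\leq q_+$ and
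$\bar m\geq0$. From (\ref{coop}),
\ben
\frac{d}{dt}(y-\bar y)=\Big(1-\frac{2q}{a}\Big)(y-\bar y)
+\Big[\,Y(q,\bar y)-\frac Jj\,Y(\bar q,\bar y)\Big].
\label{ydiff}
\een
At $t_0$ we have $y-\bar y=(\beta-a)(q(t_0)-q_+)>0$. On $[t_0,t_1]$ we have
$q\geq q_+\geq\bar q$, so (a) and (b) give
$Y(q,\bar y)\geq\max\{0,Y(\bar q,\bar y)\}$. The square bracket is then
non-negative, and $y>\bar y$ up to $t_1$.

On $[t_1,t_3]$ both points move with the flux $j$. By (a) and (\ref{ydiff}),
$y-\bar y$ stays positive as long as $q\geq\bar q$. On the other hand
\ben
k\,\frac{d}{dt}\log(q/\bar q)=(y-\bar y)-(\beta-a)(q-\bar q),
\een
so $q-\bar q$ cannot become negative as long as $y>\bar y$. Both inequalities
therefore hold at $t_3$.

At that time $z\leq Z(q)$, by the definition of $\Theta$. If $\bar q$ is in the
strip, (c) gives
\ben
\bar y<y\leq Z(q)-aq\leq Z(\bar q)-a\bar q ,
\een
which says that the square pulse has already crossed $S$. If $\bar q\leq q_*$ it
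has also crossed $S$, since it cannot leave the strip with $D\geq0$. In either
case $\sigma(t_3)>\Theta(0)$, which is (\ref{step2}). Adding (\ref{step1}) gives
$M>\Mc(j)$.

\medskip\noindent{\em Return to the vacuum.} It remains to show that a pulse is
reflected if its orbit has $D>0$ whenever it is in the strip. Consider the free
motion after the pulse. Since $\dot m=F$ at $m=0$, the minima of $q$ lie below
$q_+$ and its maxima lie above $q_+$. After a maximum, apply (\ref{ydiff}) with
$J=0$ and with $(\bar q,\bar y)$ fixed at the vacuum. It gives $y>\bar y$ as long
as $q\geq q_+$. At $q=q_+$ this would mean $m<0$, so $q$ never comes back down to
$q_+$. Hence $q$ is eventually monotonic.

It cannot increase forever above $q_+$, because there $m<0$ implies
$\dot m\geq F$, which is bounded away from zero. Nor can it decrease forever
inside the strip. That would be case (iii) of section 2.2, in which $D\to0$,
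whereas $D$ is positive and non-decreasing. So $q$ has a finite limit
$q_\infty>q_*$. If $F(q_\infty)\neq0$, then (\ref{sdot}) would give
$|m|\to\infty$, which is impossible when $\omega$ converges. Thus $q_\infty=q_+$,
and $m\to0$ follows from (\ref{sys}) and (\ref{stable}).

\medskip
Together with (\ref{m24}), this proves our main result. {\em Let $N\geq24$,
$\beta\geq\beta_1$ and $j>j_0$. Every pulse with $J\leq j$ and $M\leq\Mc(j)$ is
reflected, with the single exception of the square pulse of height $j$ and energy
$\Mc(j)$. Every longer square pulse of that height runs away.}

The shape of the critical curve follows at once. A critical square pulse is an
admissible, non-optimal pulse for any larger $j$, so $\Mc(j)$ is strictly
decreasing. For $j=j_0$ the driven orbit never meets $S$, by section 3.1.
Continuous dependence on $j$ then gives $\Mc\to\infty$ as $j\to j_0$. For $N>24$
we may also integrate (\ref{ddot}) along the critical square pulse, where
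$0\leq D\leq m_S$ and $|F|\leq j_0$. This gives
\ben
M_S<\Mc(j)\leq\frac{M_S}{1-j_0/j} .
\label{mbounds}
\een
The critical shock energy $M_S$ is therefore the sharp bound when the flux is
unrestricted.

To estimate $M_S$, let $\lambda=\half(\beta-\sqrt{\beta^2-4k})$. For $J=0$,
\ben
\frac{d}{dt}(z-\lambda q)=\Big(1-\frac{\lambda q}{k}\Big)(z-\lambda q)
+\frac{\lambda q}{2k},
\een
so a shock which leaves $z>\lambda q$ cannot run away. Since
$M_S=q_+^2-Z(q_+)$, this and (\ref{caseiii}) give
\ben
q_+^2-\lambda q_+\leq M_S<q_+^2-q_*^2 .
\label{shock}
\een
At large $\beta$ we have $\lambda q_+\to k$ and $q_+^2\sim\beta^2$, so these
bounds fix $M_S$ with a relative error of order $\beta^{-2}$.

\subsection{Weak damping}

The results above cannot be extended to all stable vacua. Take $k=1$ and let
$j_0\to0$, so that $\beta\to\sqrt2$. Put $q=\beta/2+\sqrt{j_0}\,\xi$ and
$\tau=(\beta^2j_0/4)^{1/4}\,t$, and apply a constant flux $J=\eta j_0$. On bounded
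sets of $(\xi,d\xi/d\tau)$, equation (\ref{osc}) becomes
\ben
\frac{d^2\xi}{d\tau^2}=1-\eta-\xi^2+O(j_0^{1/4}).
\een
The limiting solution which starts at rest at $\xi=1$ satisfies
\ben
\half\Big(\frac{d\xi}{d\tau}\Big)^2
=(1-\xi)\Big[\eta-\tfrac34+\tfrac13(\xi+\half)^2\Big].
\een
For $\eta>\frac34$ it crosses $\xi=-1$, which is $q=q_-$, at finite $\tau$. By
continuity so does the exact solution when $j_0$ is small enough, and it then runs
away by (\ref{noreturn}). Inertia thus lowers the critical flux below $j_0$.

The energy bound is more robust. Drop (\ref{over}), and suppose instead that
$c>0$ and
\ben
\beta\sqrt\Delta\geq k\log(q_+/q_-),
\label{lien}
\een
which says that $G(q_-)\leq0$. As a function of $\omega$, $G$ is strictly convex
and vanishes at the vacuum with positive slope. So $FG\geq0$ for $q\geq q_-$,
with equality only at $q_\pm$. Also $V\geq0$ in this region. The Li\'enard
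function $L=s^2+2kV$ obeys
\ben
\dot L=2sJ-2FG\leq2\sqrt L\,J ,
\een
so $\sqrt L$ never exceeds the energy received.

Suppose that the orbit reaches $D\leq0$, and define $t_1$, $t_2$ and $m_1$ as
before. At $t_1$ we have $\sqrt L=m_1$, so at least the energy $m_1$ has arrived
by then. By (\ref{ddot}) at least $M_S-m_1$ arrives between $t_1$ and $t_2$. Hence
$M\geq M_S$. If the orbit never reaches $D\leq0$, LaSalle's principle applied to
$L$ shows that it tends to $(q_+,0)$ or to $(q_-,0)$. The second limit would
require $D\to0$, which (\ref{ddot}) excludes.

So under (\ref{lien}) every pulse with $M<M_S$ is reflected. The bound is sharp,
because the derivation of (\ref{mbounds}) did not use overdamping. We shall see
below that (\ref{lien}) holds for every stable vacuum at $N=\infty$.

\section{Runaway and Singularities}

We now take $N>24$ and any stable vacuum. Consider the outgoing ray which leaves
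the boundary at $\xp=x$, and write $\xp=xe^\ell$ along it, with $\ell\geq0$.
Integrating (\ref{bulk}) gives
\ben
\Omega=g(q_+^2)-\int_x^{xe^\ell}\big[f_B(x)+P(x')\big]\,dx'-\frac\ell2 .
\label{ray}
\een
If the ray leaves after the pulse has ended, (\ref{zgeom}) reduces this to
\ben
\Omega=g(q_+^2)+z\,(e^\ell-1)-\frac\ell2 ,
\label{lateray}
\een
where $z$ is evaluated at the point of departure. For $z<0$ the right hand side is
unbounded below. Every runaway solution is therefore singular.

The converse is governed by the quantity
\ben
M_*=g(q_+^2)-g(q_-^2)=\beta\sqrt\Delta-\log\frac{q_+}{q_-}\qquad(N>48).
\label{mstar}
\een
For $N\leq48$, where $q_*=0$, we set $M_*=-\infty$.

Let $N>48$ and suppose that the boundary does not run away. Then $q\geq q_-$ at
all times by (\ref{noreturn}), and $f_B(\infty)+P(\infty)\leq0$ by (\ref{zgeom}).
Since $P$ is non-decreasing,
\ben
-f_B(x)-P(x')\geq f_B(\infty)-f_B(x)
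=\int_x^\infty\frac{q^2\,d\xp}{(\xp)^2}\geq\frac{q_-^2}{x}.
\een
Inserting this in (\ref{ray}), we find on every ray
\ben
\Omega\geq g(q_+^2)+g(q_-^2e^\ell)-g(q_-^2)\geq\Omega_{cr}+M_* .
\label{gap}
\een
If $M_*\geq0$ the solution is not singular, whatever the shape of the pulse.

Next take any $N>24$ and a pulse which ends on $S$, such as a critical square
pulse. It does not run away, and $z\to q_*^2<\half$. In terms of
$r=-\xp(\xm+P(\infty))=ze^\ell$, equation (\ref{lateray}) reads
\ben
\Omega=g(r)+g(q_+^2)-g(z).
\label{static}
\een
Late rays pass through $r=\half$, where $\Omega-\Omega_{cr}=g(q_+^2)-g(z)$. This
tends to $M_*$, so (\ref{gap}) is sharp. If $M_*<0$, then $\Omega<\Omega_{cr}$ on
a ray which leaves the boundary at a finite time. By continuity the same is true
for all slightly shorter square pulses.

We have obtained the following answer to the question raised in \cite{DM2}. {\em
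For $N>24$, runaway always implies a singularity. The converse holds for all
pulses if and only if $N>48$ and $M_*\geq0$.} When this condition fails and the
vacuum is overdamped, section 3.2 shows that there is a whole interval of energies
below $\Mc(j)$ in which square pulses form a singularity without runaway.

At $N=\infty$ we have $q_+q_-=\half$ and may write $q_\pm=e^{\pm\chi}/\sqrt2$ with
$\chi>0$. Then $M_*=\sinh2\chi-2\chi>0$ for every stable vacuum, which also
proves (\ref{lien}) in this case. For $N\geq49$ and $\beta\geq3$ we have
$c\geq1/98$, $q_+^2>7.9$ and $q_-^2<\half$, so that
\ben
M_*=q_+^2-\log q_+^2-q_-^2+\log c>7.9-\log7.9-\half-\log98>0 .
\een
These vacua are also overdamped. For them $j_0$ and $\Mc(j)$ are therefore the
sharp thresholds for the formation of a singularity as well as for runaway.

Equation (\ref{static}) shows what $M_*$ means. For $N>48$ every pulse which ends
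on $S$ leaves behind the same static geometry $\Omega=g(r)+M_*$, with the
boundary at rest at $q_-$. Its mass is $M_*$. A static threshold solution of this
kind is characteristic of type I critical collapse \cite{Gundlach}. For $N\leq48$
there is no such resting place. The boundary drifts to $q=0$, and the remaining
mass $g(q_+^2)-g(z)$ decreases without bound.

\section{Outlook}

For $N>24$ the function $\Mc(j)$ is fixed by the intersection of two orbits in the
plane. We have bounded it in (\ref{mbounds}) and (\ref{shock}), but we have not
found it in closed form. For $\beta<\beta_1$ we have only the separate flux and
energy thresholds of sections 3.1 and 3.3, in the ranges stated there. It would be
interesting to know whether a resonant train of pulses becomes optimal when the
damping is weak.

When $M_*<0$ we have not located the exact threshold for singularities. In a
singular solution the late motion of the boundary lies in the causal future of the
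singularity, so its return to the vacuum is only a property of the continued
equations. The special role of $N=48$ is likewise a property of the semiclassical
equations, which are less reliable at finite $N$ \cite{ST}.

Finally, all our bounds use $J\geq0$. Quantum states can carry negative flux for a
limited time, and we do not know how far this can move the thresholds.

\end{document}
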